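# Reaching the ground state in the planar zero-temperature Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the zero-temperature stochastic Ising model, each spin repeatedly adopts the majority value of its neighbors, with ties broken at random. On a finite square, the system ends either in one of its two ground states or in one of exponentially many striped states. Simulations and a heuristic link with critical percolation predict that, from a random start, the probability of reaching a ground state does not vanish as the square grows, in contrast with what is observed in three dimensions. We prove that this probability is at least one half, for every size, every initial density, and periodic or free boundary conditions. We also obtain a dichotomy for all periodic planar graphs with a rotation symmetry of order at least three: on the corresponding tori, this probability is either at least one half or exponentially small in the volume.

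## 1. Introduction

A ferromagnet that is suddenly cooled forms domains of opposite magnetization, which then coarsen. The simplest model of this phenomenon is the stochastic Ising model at zero temperature, also known in opinion dynamics as the local majority rule. Its energy never increases, so a finite system may be trapped forever above the minimum. Whether it finds a ground state is decided at the very end of the coarsening, when the domains are as large as the system itself. This regime has been studied extensively by physicists but has remained largely out of reach of rigorous methods.

Each vertex of a finite connected graph carries a spin $+$ or $-$ and is updated at rate one. It then takes the value held by the majority of its neighbors. In case of a tie it takes the value $+$ with probability $\alpha\in(0,1)$, the usual choice being $\alpha=1/2$. Formally, the process $(\sigma_t)$ has generator

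$$Lf(\sigma)=\sum_x c(x,\sigma)\,[f(\sigma^x)-f(\sigma)],$$

where $\sigma^x$ is obtained from $\sigma$ by flipping the spin at $x$, and

$$c(x,\sigma)=\begin{cases}1&\text{if $x$ disagrees with more than half of its neighbors,}\\ \alpha&\text{if $x$ disagrees with exactly half of them and }\sigma(x)=-,\\ 1-\alpha&\text{if $x$ disagrees with exactly half of them and }\sigma(x)=+,\\ 0&\text{otherwise.}\end{cases}$$

The two constant configurations are absorbing and are called the *ground states*. We write $\pi_+$ and $\pi_-$ for the probabilities of being absorbed in them.

On the $n\times n$ torus, every pattern of horizontal stripes, or of vertical stripes, of width at least two is also absorbing. The basic question is whether $\pi_++\pi_-$ stays bounded away from zero as $n\to\infty$ when the initial spins are independent and symmetric. Following Lipowski [10], Spirin, Krapivsky and Redner [13] found numerically that it is close to $2/3$, whereas in three dimensions it appears to tend to zero (see also [12]). Barros, Krapivsky and Redner [1] argued that the final state is dictated by the crossings of a critical percolation picture, which predicts a limit near $0.66$ for periodic boundary conditions and near $0.64$ for free ones.

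The rigorous results go in other directions. Nanda, Newman and Stein [11] proved that on $\mathbb Z^2$ every spin flips infinitely often, and De Santis and Lelli [2] extended this to a class of planar graphs. These results do not determine the outcome on the torus, since finite speed of propagation couples the two systems only up to times of order $n$, while the domains are expected to need a time of order $n^2$ to reach size $n$. Fontes, Schonmann and Sidoravicius [3] proved fixation at $+$ when the initial density of plus spins is very close to one. Gheissari and Sly [5] treat this regime at low positive temperature, and point out that densities slightly above $1/2$ remain open even at zero temperature. To our knowledge, no positive lower bound on $\pi_++\pi_-$ that is uniform in $n$ was known for a symmetric start.

A law on configurations is *positively associated* if any two nondecreasing functions have nonnegative covariance. Examples are product measures [7] and ferromagnetic Ising measures at any temperature [4].

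**Theorem 1.** *Let $n\ge3$, and consider the $n\times n$ torus or the $n\times n$ box with free boundary. Assume that the initial law is positively associated and invariant under a quarter turn. Then*

$$\pi_++\pi_-\ \ge\ 2\sqrt{\pi_+\pi_-}\ \ge\ 1-\pi_+-\pi_-,\qquad\text{so that}\qquad \pi_++\pi_-\ \ge\ \frac12 .$$

*This applies to i.i.d. spins of any density. If $\alpha=1/2$ and the density of plus spins is at least $1/2$, then $\pi_+\ge1/4$. Over all $n$ and all initial laws as above, the constant $1/2$ is optimal.*

The phenomenon is not specific to the square lattice. A set of vertices is *stable* if each of its vertices has strictly more than half of its neighbors in the set. By a *periodic planar graph* we mean a connected graph $\mathbb G$ embedded in the plane without crossings, such that bounded sets meet finitely many vertices and edges, and whose group $\Lambda$ of translation symmetries is a lattice of rank two. We let $G_n=\mathbb G/n\Lambda$, which is embedded in the torus $\mathbb R^2/n\Lambda$. We always take $n$ large enough for the projection to be injective on the set formed by any vertex and its neighbors.

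**Theorem 2.** *Let $\mathbb G$ be a periodic planar graph invariant under a rotation of order $k\in\{3,4\}$. Start the process on $G_n$ from i.i.d. spins, equal to $+$ with probability $p\in(0,1)$.*

*(a) If $\mathbb G$ has no finite nonempty stable set, then*

$$\pi_++\pi_-\ \ge\ \begin{cases}1/2&\text{if }k=4,\\ 4-2\sqrt3=0.535\ldots&\text{if }k=3.\end{cases}$$

*(b) Otherwise, there is $c>0$ such that $\pi_++\pi_-\le e^{-cn^2}$ for all large $n$.*

A rotation of order six yields one of order three, so all possible orders above two are covered. If the neighbors of each vertex are placed symmetrically about it, then a vertex of a finite set that is extreme in a generic direction has at most half of its neighbors in the set. Part (a) therefore applies to the square, triangular and kagome lattices. Part (b) applies to the honeycomb lattice, whose faces are stable. The hypothesis of (a) corresponds to the shrink property of [2].

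We do not identify the limit predicted in [1], and we do not prove that the probability of stripes is also bounded away from zero.

The proof avoids following the coarsening altogether. We first show that a final state other than a ground state contains permanent paths of both signs that wind in a common direction, and that this direction cannot change when spins are raised. Horizontal and vertical stripes thus exclude each other, a fact that also underlies the symmetry argument of [11]. We then construct a quadratic supermartingale, which bounds the products of the probabilities of distinct directions by $\pi_+\pi_-$. For two directions this bound also follows from the theorem of Harris [8] on the preservation of positive association. For more directions it is a dynamical version of an inequality of Gladkov [6] for product measures. Rotation invariance finishes the proof.

## 2. Stable sets and their directions

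This section describes the possible final states. The state space is finite, so the process eventually enters a closed communicating class. We call the configurations in these classes *recurrent*. On a general graph they need not be absorbing, since some spins may keep flipping through ties.

A union of stable sets is stable. Hence, for each configuration $\sigma$, there is a largest stable set $K^+(\sigma)$ on which $\sigma=+$, and a largest stable set $K^-(\sigma)$ on which $\sigma=-$. Either may be empty. Note that

$$\sigma\le\sigma'\quad\Longrightarrow\quad K^+(\sigma)\subset K^+(\sigma').\tag{1}$$

**Lemma 3.** *The sets $K^+$ and $K^-$ are constant on each closed class. If $\sigma$ is recurrent and is not a ground state, then $K^+(\sigma)$ and $K^-(\sigma)$ are both nonempty.*

*Proof.* No spin of a monochromatic stable set can flip. Therefore $K^+$ and $K^-$ can only grow along transitions, which makes them constant on a communicating class.

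Suppose that $\sigma$ is recurrent and $K^+(\sigma)=\varnothing$. Then no nonempty subset of the plus set of $\sigma$ is stable. So, as long as plus spins remain, one of them has at most half of its neighbors equal to $+$, and it flips at a positive rate. Flipping such spins one at a time leads to the all-minus configuration. This configuration is absorbing and $\sigma$ is recurrent, so the two coincide. The case $K^-(\sigma)=\varnothing$ is the same with the signs exchanged. $\square$

We call a recurrent configuration *mixed* if it is not a ground state. The next two lemmas give each mixed configuration a direction. On $G_n$, a closed walk lifts to a walk in $\mathbb G$, and we call the vector of $n\Lambda$ joining the endpoints of the lift the *displacement* of the closed walk.

**Lemma 4.** *Assume that $\mathbb G$ has no finite nonempty stable set, and let $\sigma$ be a mixed configuration on $G_n$. Then each of $K^+(\sigma)$ and $K^-(\sigma)$ contains a closed walk with nonzero displacement, and the displacements of all such walks span a single line $\gamma(\sigma)\subset\mathbb R^2$.*

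*Proof.* Let $K$ be either of the two sets. It is nonempty by Lemma 3. Its preimage in $\mathbb G$ is stable, and so is each connected component of the preimage. These components are therefore infinite. Since $G_n$ is finite, a component contains two distinct vertices with the same projection. A path joining them inside the component projects to a closed walk in $K$ with nonzero displacement.

Two closed curves on the torus with linearly independent displacements have a nonzero intersection number, so they meet. Because $G_n$ is embedded without crossings, two closed walks that meet share a vertex. The sets $K^+(\sigma)$ and $K^-(\sigma)$ are disjoint, so every displacement in the first is parallel to every displacement in the second. Each set provides a nonzero displacement, and the lemma follows. $\square$

In the box $\{1,\dots,n\}^2$, a *horizontal crossing* is a path joining the left and right sides, and a *vertical crossing* is a path joining the top and bottom sides.

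**Lemma 5.** *Let $\sigma$ be a mixed configuration on the box. Then $K^+(\sigma)$ and $K^-(\sigma)$ both contain a crossing of one type, and neither contains a crossing of the other type.*

*Proof.* Let $C$ be a connected component of a nonempty stable set, and let $(i,j)\in C$ maximize $i+j$. If $i<n$ and $j<n$, then $(i+1,j)$ and $(i,j+1)$ are two neighbors outside $C$. As the degree is at most four, this contradicts stability. Hence $C$ touches the right side or the top side.

By symmetry, $C$ touches at least one of any two adjacent sides, and so it touches two opposite sides. With Lemma 3, this shows that each of $K^+(\sigma)$ and $K^-(\sigma)$ contains a crossing. These sets are disjoint, while a horizontal and a vertical crossing always share a vertex. $\square$

In the box, we let $\gamma(\sigma)$ be the horizontal or the vertical line, according to the type given by Lemma 5.

In both settings the *direction* $\gamma(\sigma)$ is constant on closed classes, and it can be read from any winding walk or crossing in $K^+(\sigma)$. It follows from (1) that

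$$\sigma\le\sigma'\ \text{ and both are mixed}\quad\Longrightarrow\quad\gamma(\sigma)=\gamma(\sigma').\tag{2}$$

## 3. Showing that the mixed states cannot dominate

We now prove the inequality on which both theorems rest. It holds on every finite connected graph and uses no symmetry.

**Definition 6.** An *$r$-labeling* is a map $\ell$ from the recurrent configurations to $\{-,1,\dots,r,+\}$ with the following properties.

- It is constant on closed classes.
- It gives the labels $+$ and $-$ to the corresponding ground states, and to no other configuration.
- It gives the same label to any two mixed configurations $\sigma\le\sigma'$.

We denote by $\pi_i$ the probability that the closed class reached by the process has label $i$.

**Proposition 7.** *For every $r$-labeling and every product initial law,*

$$\pi_+\pi_-\ \ge\ \sum_{1\le i<j\le r}\pi_i\pi_j .\tag{3}$$

*When $r=2$, the same holds for every positively associated initial law.*

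To prove this, we construct the processes started from all initial configurations together. Each vertex has a Poisson clock of rate one, and each ring has a coin equal to $+$ with probability $\alpha$, which is used in case of a tie. All clocks and coins are independent. The updated spin is a nondecreasing function of the neighboring spins, so this construction preserves the order of configurations.

Let $X(\sigma)$ be the final label of the process started from $\sigma$. Order the labels by $-\prec i\prec+$ for $1\le i\le r$, with $1,\dots,r$ pairwise incomparable. Two coupled processes are both recurrent after some finite time, so Definition 6 gives

$$\sigma\le\sigma'\quad\Longrightarrow\quad X(\sigma)\preceq X(\sigma')\quad\text{almost surely.}\tag{4}$$

We regard a law on the labels as a vector $v=(v_-,v_1,\dots,v_r,v_+)$ and introduce the quadratic form

$$Q(v)=v_+v_--\sum_{1\le i<j\le r}v_iv_j .$$

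Inequality (3) says that $Q$ is nonnegative at the law of the final label. The following computation is the one behind Gladkov's inequality [6].

**Lemma 8.** *If $v$ and $v'$ are the laws of two random labels satisfying $X\preceq X'$ almost surely, then $Q(v'-v)\le0$.*

*Proof.* Set

$$x_i=P(X=-,\,X'=i),\qquad y_i=P(X=i,\,X'=+),\qquad z=P(X=-,\,X'=+).$$

These events exhaust the cases in which $X\ne X'$. The vector $d=v'-v$ therefore has coordinates

$$d_+=z+\sum_iy_i,\qquad d_-=-z-\sum_ix_i,\qquad d_i=x_i-y_i .$$

Discarding the terms $-x_ix_j$, $-y_iy_j$ and those containing $z$, which are all nonpositive, we get

$$Q(d)\ \le\ -\Big(\sum_ix_i\Big)\Big(\sum_jy_j\Big)+\sum_{i\ne j}x_iy_j\ =\ -\sum_ix_iy_i\ \le\ 0.\qquad\square$$

Let $F(\sigma)$ be the law of $X(\sigma)$. The next lemma is (3) for a deterministic initial configuration.

**Lemma 9.** *We have $Q(F(\sigma))\ge0$ for every configuration $\sigma$.*

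*Proof.* The coordinates of $F$ are absorption probabilities, so $LF=0$. Put $d_x=F(\sigma^x)-F(\sigma)$, and let $B$ be the symmetric bilinear form with $B(v,v)=Q(v)$. Then

$$\begin{aligned}L(Q\circ F)(\sigma)&=\sum_xc(x,\sigma)\,\big[\,2B(F(\sigma),d_x)+Q(d_x)\,\big]\\&=2B\big(F(\sigma),LF(\sigma)\big)+\sum_xc(x,\sigma)\,Q(d_x)\ =\ \sum_xc(x,\sigma)\,Q(d_x).\end{aligned}$$

The configurations $\sigma$ and $\sigma^x$ are comparable, and $Q(-d)=Q(d)$. By (4) and Lemma 8, each $Q(d_x)$ is nonpositive. Thus $Q(F(\sigma_t))$ is a bounded supermartingale.

Once $\sigma_t$ is recurrent, $F(\sigma_t)$ is a point mass, and $Q$ vanishes at every point mass. By bounded convergence, for the process started from $\sigma$,

$$Q(F(\sigma))\ \ge\ \lim_{t\to\infty}E\,Q(F(\sigma_t))\ =\ 0.\qquad\square$$

*Proof of Proposition 7.* Suppose first that the initial spins are independent. We show that $Q$ is nonnegative at the law of the final label, by induction on the number of initial spins that are not deterministic. Lemma 9 is the base case.

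For the induction step, choose a spin that equals $+$ with probability $q\in(0,1)$. Let $v'$ and $v$ be the laws of the final label when this spin is fixed to $+$ and to $-$, respectively. By the induction hypothesis, $Q(v')\ge0$ and $Q(v)\ge0$. Using the same values for all the other spins, we obtain $Q(v'-v)\le0$ from (4) and Lemma 8. Hence

$$Q\big(qv'+(1-q)v\big)=q\,Q(v')+(1-q)\,Q(v)-q(1-q)\,Q(v'-v)\ \ge\ 0 .$$

Suppose next that $r=2$ and that the initial law is positively associated. Every probability vector $v$ satisfies

$$Q(v)=v_+-(v_++v_1)(v_++v_2).\tag{5}$$

By (4), the functions $f_i=F_++F_i$ are nondecreasing for $i=1,2$. Lemma 9 and (5) give $F_+\ge f_1f_2$. Averaging over the initial configuration, we find

$$\pi_+\ \ge\ E\,[f_1f_2]\ \ge\ E\,[f_1]\;E\,[f_2]\ =\ (\pi_++\pi_1)(\pi_++\pi_2).$$

In view of (5), this is (3). $\square$

## 4. Absorption in the ground states

It remains to choose the labeling so that the symmetry of the graph makes $\pi_1,\dots,\pi_r$ equal. Throughout this section, $S=1-\pi_+-\pi_-$ is the probability of ending in a mixed class.

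**Lemma 10.** *Consider either the box, with $k=4$, or $G_n$ as in Theorem 2(a). Let $r=2$ if $k=4$, and $r=3$ if $k=3$. There is an $r$-labeling such that $\pi_1=\dots=\pi_r=S/r$ for every initial law invariant under the rotation.*

*Proof.* The rotation is an automorphism of the box. In the periodic case its linear part preserves $\Lambda$, because conjugating a translation symmetry by the rotation gives another translation symmetry. It therefore induces an automorphism of $G_n$.

In both cases the rotation commutes with the dynamics and turns the direction of a mixed configuration by the angle $2\pi/k$. It thus permutes the finite set of directions of mixed configurations. Directions are unoriented lines, so every orbit has exactly two elements when $k=4$, and exactly three when $k=3$.

Number the elements of each orbit from $1$ to $r$, and label each mixed configuration by the number of its direction. By (2), this defines an $r$-labeling. If the initial law is invariant, then the directions in one orbit are equally likely. Summing over the orbits proves the lemma. $\square$

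*Proof of Theorem 1.* The square lattice has no finite nonempty stable set, so Lemma 10 applies to the torus as well as to the box. Proposition 7 with $r=2$ gives $\pi_+\pi_-\ge S^2/4$. Hence

$$1-S\ =\ \pi_++\pi_-\ \ge\ 2\sqrt{\pi_+\pi_-}\ \ge\ S,$$

which is the first assertion.

When $\alpha=1/2$ and the spins are i.i.d. with density $1/2$, exchanging the signs shows that $\pi_+=\pi_-$, so $\pi_+\ge1/4$. By (4), $\pi_+$ is nondecreasing in the density.

To see that $1/2$ is optimal, let $u,w,a_1,\dots,a_n$ be independent symmetric signs, and set

$$\sigma_0(i,j)=\begin{cases}u&\text{if }u=w,\\ a_j&\text{if }(u,w)=(+,-),\\ a_i&\text{if }(u,w)=(-,+).\end{cases}$$

This configuration is a nondecreasing function of independent variables, so its law is positively associated [7]. Its law is also invariant under a quarter turn. With probability tending to one as $n\to\infty$, the sequence $(a_i)$ contains two consecutive plus signs and two consecutive minus signs. Two adjacent rows, or two adjacent columns, form a stable set. So on this event no ground state can be reached when $u\ne w$. It follows that $\pi_++\pi_-\to1/2$. $\square$

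*Proof of Theorem 2.* For part (a), Lemma 10 and Proposition 7 give

$$\pi_+\pi_-\ \ge\ \binom r2\frac{S^2}{r^2},\qquad\text{and therefore}\qquad 1-S\ \ge\ 2\sqrt{\pi_+\pi_-}\ \ge\ S\sqrt{\frac{2(r-1)}{r}} .$$

For $r=2$ this yields $S\le1/2$. For $r=3$ it yields $S\le\sqrt3/(2+\sqrt3)=2\sqrt3-3$, that is, $\pi_++\pi_-\ge4-2\sqrt3$.

For part (b), let $K$ be a finite nonempty stable set of $\mathbb G$. There is $c_0>0$ such that, for all large $n$, the graph $G_n$ contains at least $c_0n^2$ disjoint translates of $K$, each of which is stable. If one of them is initially all minus, then the all-plus configuration is never reached, and conversely with the signs exchanged. By independence of the initial spins,

$$\pi_++\pi_-\ \le\ \big(1-(1-p)^{|K|}\big)^{c_0n^2}+\big(1-p^{|K|}\big)^{c_0n^2},$$

which is at most $e^{-cn^2}$ for some $c>0$ and all large $n$. $\square$
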